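# Symmetry-protected Zitterbewegung in an interacting spin-orbit coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zitterbewegung (ZB) in spin-orbit coupled condensates has been seen to last a few milliseconds. Proposals for prolonging it leave out the inelastic collisions that empty the upper band. We show that small-amplitude ZB can be made immune to these collisions. At zero detuning and Raman coupling $\Omega>4E_r$, parity and Bose statistics forbid its decay into two phonons at every order in the interaction. The damping that remains at zero temperature is a three-body process. For a dilute uniform gas with spin-independent interactions we calculate its amplitude and show that its rate is of order $(E_r/\Omega)^3\hbar n^2a^4/m$, with explicit bounds. We also treat finite amplitude, temperature and confinement. For $^{87}$Rb kept sufficiently cold, the calculated rates allow ZB to last for seconds.

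*Introduction.*—Zitterbewegung (ZB) is the trembling of a Dirac particle prepared in a superposition of its two energy bands [1]. After its emulation with a trapped ion [2], it was seen in spin-orbit (SO) coupled Bose-Einstein condensates (BECs) by Qu *et al.* [3] and by LeBlanc *et al.* [4]. In Ref. [3], a quench of the detuning or the laser phase made the condensate velocity oscillate at the band splitting. The signal disappeared within a few milliseconds as the wave packets in the two bands drifted apart, and the cloud then heated. Mean-field interactions slowed this decay but did not stop it.

Several remedies for such dephasing are known. Periodic driving [5,6] and special dispersions [7] prolong ZB for noninteracting particles. Achilleos *et al.* obtained persistent ZB in mean-field theory at the momentum where the two group velocities agree [8]. These treatments omit a second source of damping: SO coupling lets a collision transfer an atom from the upper band to the lower one [9,10]. The rate is proportional to $na^2$, where $n$ is the density and $a$ the scattering length, and lifetimes of order 100 ms were measured at $n\approx3\times10^{13}\,\mathrm{cm^{-3}}$ [11]. Damping beyond mean field has been calculated for the phonon branch [12,13], but to our knowledge not for the interband mode responsible for ZB.

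In this Letter we calculate that damping and identify a working point at which its leading term is absent. Our main results are:

(I) At zero detuning and $\Omega>4E_r$, a small jump of the Raman phase excites a mode that cannot decay into two quasiparticles. The damping proportional to $na^2$ vanishes.

(II) For spin-independent interactions, the leading damping at zero temperature is proportional to $n^2a^4(E_r/\Omega)^3$. At large $\Omega$ it is slower than the three-body recombination of the gas itself.

(III) At finite amplitude, two-body collisions cause algebraic decay. Landau damping is thermally activated. In a harmonic trap, the mean-field ZB envelope stays close to its initial value at large $\Omega$.

Result (I) rests on an exact symmetry. Results (II) and (III) are leading-order results of the dilute-gas expansion. All are analytical predictions.

*Theoretical model and quench protocol.*—We set $\hbar=k_B=1$ and consider $N$ bosons in a uniform three-dimensional gas. Up to a constant, the single-atom Hamiltonian is that of Ref. [3],

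$$H_0=\frac{k^2}{2m}+\Big(v_rk_x+\frac\delta2\Big)\sigma_z+\frac\Omega2\sigma_x ,\tag{1}$$

with recoil velocity $v_r$ and recoil energy $E_r=mv_r^2/2$. The contact interactions obey $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}\ge g_{\uparrow\downarrow}>0$. We define

$$g=\frac{g_{\uparrow\uparrow}+g_{\uparrow\downarrow}}2=\frac{4\pi a}m,\qquad g_s=\frac{g_{\uparrow\uparrow}-g_{\uparrow\downarrow}}2,\qquad \mu=gn,$$

$$\ell=\frac{v_r}\Omega,\qquad \eta=\frac{4E_r}\Omega=2m\Omega\ell^2 .$$

Unless stated otherwise, $\delta=0$ and $\eta<1$.

Let $|A\rangle,|B\rangle=(|\!\uparrow\rangle\mp|\!\downarrow\rangle)/\sqrt2$ and $e_k=k^2/2m$. Measured from the lower band minimum, the bands and their spinors are

$$\begin{aligned}\varepsilon_\pm(\mathbf k)&=e_k+\tfrac\Omega2\Big(1\pm\sqrt{1+4\ell^2k_x^2}\Big),\\ |-,\mathbf k\rangle&=\cos\phi\,|A\rangle-\sin\phi\,|B\rangle,\qquad |+,\mathbf k\rangle=\sin\phi\,|A\rangle+\cos\phi\,|B\rangle,\end{aligned}\tag{2}$$

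where $\phi(k_x)=\frac12\arctan(2\ell k_x)$. The ground state $|0\rangle$ is a condensate in $|A\rangle$ at $\mathbf k=0$ [14].

The quench is a jump of the Raman phase by a small angle $\vartheta$, in place of the jump by $\pi$ used in Ref. [3]. The operator $S_z=\frac12\sum_j\sigma_z^j$ commutes with every term except the Raman coupling, so the state after the jump is exactly $e^{-i\vartheta S_z}|0\rangle$. Its total quasimomentum is zero, so its mean velocity is $2v_r\langle S_z\rangle/N$. To first order in $\vartheta$,

$$\langle v_x(t)\rangle=-\frac{4v_r\vartheta}N\sum_\nu|\langle\nu|S_z|0\rangle|^2\sin\omega_\nu t ,\tag{3}$$

where the sum runs over many-body states with excitation energy $\omega_\nu$.

In Bogoliubov theory only one state contributes, the zero-momentum quantum of the gapped branch. We call it the ZB mode. Its frequency is $\omega_Z=\sqrt{\Omega(\Omega+2g_sn)}$ [14], and a decay rate $\Gamma$ gives the oscillation an envelope $e^{-\Gamma t/2}$. For $g_s=0$, the mean-field solution at any angle is $\langle v_x\rangle=-v_r\sin\vartheta\sin\Omega t$, with a fraction $f=\sin^2(\vartheta/2)$ of the atoms in the upper band.

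*Zitterbewegung without two-body damping.*—Let $\mathcal P$ invert all positions and apply $-\sigma_x$ to every atom. It reverses both $k_x$ and $\sigma_z$, so it commutes with the full Hamiltonian. It leaves the condensate unchanged and reverses $S_z$. The ZB mode is therefore odd under $\mathcal P$.

Let $\alpha_{\mathbf k}^\dagger$ create a phonon, by which we mean any quasiparticle of the gapless branch. This branch is nondegenerate, so $\mathcal P\alpha^\dagger_{\mathbf k}\mathcal P^{-1}=e^{i\theta_{\mathbf k}}\alpha^\dagger_{-\mathbf k}$. Since $\mathcal P^2=1$, we have $e^{i(\theta_{\mathbf k}+\theta_{-\mathbf k})}=1$. Boson operators commute, and hence

$$\mathcal P\,\alpha^\dagger_{\mathbf k}\alpha^\dagger_{-\mathbf k}\,\mathcal P^{-1}=\alpha^\dagger_{\mathbf k}\alpha^\dagger_{-\mathbf k}.$$

Every two-phonon state of zero momentum is thus even. The interaction between quasiparticles conserves $\mathcal P$, so the amplitude for the ZB mode to decay into two phonons vanishes at every order of perturbation theory.

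Any other pair contains a gapped quasiparticle. The two Bogoliubov frequencies satisfy [13,14]

$$\omega_+^2+\omega_-^2=e_k(e_k+2\mu)+(e_k+\Omega)(e_k+\Omega+2g_sn)+2v_r^2k_x^2 .\tag{4}$$

The right side exceeds $\omega_Z^2$ for $\mathbf k\ne0$. Therefore $2\omega_+\ge\omega_++\omega_->\omega_Z$, and energy conservation closes these channels. This proves (I).

The parity argument is the one that removes two-phonon overtones from the infrared spectra of centrosymmetric crystals [15]. A crystal has several acoustic branches, so mixed pairs generally remain available. Here there is only one. Without SO coupling, spin exchange alone is a symmetry and constrains the decay of spin modes [16]. With SO coupling only its product with inversion survives, and this protects zero momentum alone.

For two atoms the protection holds for any spin-conserving short-range potential with $U_{\uparrow\uparrow}=U_{\downarrow\downarrow}$. At zero total momentum, the spin terms of the standard two-body Hamiltonian [17] are

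$$v_rk_x(\sigma_z^1-\sigma_z^2)+\tfrac\Omega2(\sigma_x^1+\sigma_x^2).$$

Two bosons at rest, one in each band, have the spin state $|AB\rangle+|BA\rangle=|\!\uparrow\uparrow\rangle-|\!\downarrow\downarrow\rangle$. Both terms annihilate this state, and the potential preserves it. The pair therefore scatters only elastically, even at a Feshbach resonance.

Zero detuning is essential. For $g_s=0$ and $\delta\neq0$, the two-body rate $\Gamma_2$ in the ground state is strictly positive (Appendix A). For small $\eta$ and $\delta/\Omega$ it is

$$\Gamma_2\simeq\frac15\Big(\frac{\eta\delta}\Omega\Big)^2\Gamma_0,\qquad \Gamma_0=16\pi a^2n\sqrt{\Omega/m},\tag{5}$$

where $\Gamma_0$ is the rate of an unsuppressed collision that releases the energy $\Omega$. A small asymmetry $\Delta a=a_{\uparrow\uparrow}-a_{\downarrow\downarrow}$ at $\delta=0$ gives instead $\Gamma_2\simeq(\Delta a/4a)^2\Gamma_0$.

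*Three-body damping.*—From now on we take $g_s=0$, which is accurate for $^{87}$Rb, together with $\mu\ll\Omega$ and $a\sqrt{m\Omega}\ll1$. In the first allowed process, an upper-band atom and two condensate atoms turn into three lower-band atoms with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. The golden rule gives

$$\Gamma_3=\frac{\pi n^2}{12}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,|M|^2\,\delta(\varepsilon_1+\varepsilon_2+\varepsilon_3-\Omega),\tag{6}$$

with $\varepsilon_i=\varepsilon_-(\mathbf k_i)$. The amplitude, derived in Appendix B, is

$$\frac M{g^2}=\sum_{i=1}^3\left[\Big(\frac1{e_i}+\frac{c_i^2}{\varepsilon_i}\Big)\sin\Phi-\frac{s_i^3C_i(\Omega w_i-e_i)}{e_i\varepsilon_i}+\frac{2s_ic_i(c_iC_i-\cos\Phi)}{2e_i+\Omega}\right].\tag{7}$$

Here $e_i=e_{k_i}$, $s_i=\sin\phi_i$, $c_i=\cos\phi_i$, $w_i=1/\cos2\phi_i$ and $\Phi=\phi_1+\phi_2+\phi_3$. Also $C_i=\cos(\phi_j-\phi_l)$, where $j$ and $l$ are the other two indices.

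Appendix C shows that for every $0<\eta<1$ this rate obeys

$$\boxed{\ \Gamma_3\le 210\,\frac{\eta^3}{(1-\eta)^6}\,\frac{n^2a^4}m\ }\tag{8}$$

It also shows that $\Gamma_3\simeq\kappa\,\eta^3n^2a^4/m$ as $\eta\to0$, where $\kappa$ is an explicit angular integral with $19<\kappa<210$. The powers of $n$, $a$ and $\eta$ in Eq. (8) are therefore sharp.

The amplitude grows only as $1/k_i$ at small $k_i$, so Eq. (6) converges in the infrared. The region $k_i\lesssim\sqrt{m\mu}$, where free-atom propagators are inaccurate, makes up a fraction of order $\sqrt{\mu/\Omega}$ of the integral.

Individual diagrams are of first order in $v_r$, yet their sum is of third order. This cancellation holds for any spin-independent interaction. At $v_r=0$ the number $N_B$ of atoms in $|B\rangle$ is conserved. By Larmor's theorem $S_z|0\rangle$ is then an exact eigenstate of energy $\Omega$, and it is the lowest state with $N_B=1$. It can thus decay only to states with $N_B=0$.

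The SO term changes $N_B$ by one, so only odd orders in $v_r$ contribute. At first order, the $N_B=0$ part of $\sum_jk_x^j\sigma_z^j\,S_z|0\rangle$ is proportional to $\sum_jk_x^j|0\rangle=0$. Corrections of higher order in the interaction therefore cannot remove the factor $\eta^3\propto v_r^6$.

*Finite amplitude, temperature and confinement.*—At finite $f\ll1$, two upper-band atoms can collide with each other. Such a pair is even under $\mathcal P$ and decays as in Refs. [9,11]. Appendix A gives

$$\begin{aligned}\dot f&=-\Gamma_3f-\gamma f^2,\\ \gamma&=\frac{\pi a^2n}{m\ell}\Big[2(y_0-\arctan y_0)+y_1-2\,\mathrm{arsinh}\,y_1+\arctan y_1\Big],\end{aligned}\tag{9}$$

with $y_0=\sqrt{2\eta}$ and $y_1=2\sqrt{\eta(1+\eta)}$. For $\Gamma_3t\ll1$, the velocity amplitude $2v_r\sqrt f$ then falls as $(1+\gamma f_0t)^{-1/2}$, where $f_0$ is the initial fraction. It halves at $t=3/\gamma f_0$, a time that grows as $\vartheta^{-2}$. Equation (9) assumes that the released heat is removed. It also requires $f\ll a/\ell$, so that the collision products are not Bose amplified.

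At temperature $T\lesssim\mu$, the ZB mode can absorb a thermal phonon. This Landau process has a threshold $E_*$, and Appendix D gives

$$\Gamma_L\le\frac{8\pi a^2nT}{\sqrt{m\eta\mu}}\,\big|\ln(1-e^{-E_*/T})\big|,\qquad E_*=\frac{1-\eta^2}{2\eta}\,\mu .\tag{10}$$

It is exponentially suppressed by increasing $\Omega$.

In a harmonic trap $V$, the two bands decouple at mean-field level for $\mu\ll\Omega$ [8]. Their envelopes are governed by

$$h_\pm=\frac{k_\perp^2+(1\pm\eta)k_x^2}{2m}+V+gN\chi^2-\mu ,$$

where $\chi>0$ is the normalized condensate wave function and $h_-\chi=0$. To first order in $\vartheta$, the ZB envelope is $\mathcal E(t)=|\langle\chi|e^{-ih_+t}|\chi\rangle|$.

Let $\Delta$ be the gap of $h_-$ among functions even in each coordinate. Since $h_+\ge h_-$, the two lowest such levels of $h_+$ are at least $0$ and $\Delta$. If $W$ is the weight of $\chi$ on the lowest one, then

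$$(1-W)\Delta\le\langle\chi|h_+|\chi\rangle=\eta\langle k_x^2\rangle/m .$$

Since $\mathcal E\ge2W-1$, within this approximation

$$\mathcal E(t)\ge1-\frac{2\eta\langle k_x^2\rangle}{m\Delta}\quad\text{for all }t .\tag{11}$$

The bound tends to one as $\eta\to0$ at fixed trap and atom number. The wave-packet separation that ended the ZB of Ref. [3] is thus absent. The momentum spread in a trap does weakly violate the selection rule, and Eq. (A1) gives the estimate $\Gamma_2\lesssim\ell^2\langle k_x^2\rangle\Gamma_0$. This is of order $10^{-6}\Gamma_0$ for a cloud of radius 20 μm and the parameters below.

As an example, take $^{87}$Rb with $E_r=2\pi\times1.866$ kHz and $v_r=4.14$ mm/s as in Ref. [3]. Let $a=5.3$ nm, $n=10^{14}\,\mathrm{cm^{-3}}$ and $\Omega=40E_r$, so that $\eta=0.1$, $\ell=8.8$ nm and $E_*=184$ nK. The formulas give:

| Process | Rate (s$^{-1}$) |
|---|---|
| Unsuppressed two-body scale $\Gamma_0$ | $2.6\times10^3$ |
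| Three-body decay, Eq. (8) | $\le2.3\times10^{-3}$ |
| Asymmetry $\Delta a/a=0.46\%$ | $3\times10^{-3}$ |
| Detuning $\delta=2\pi\times1$ kHz | $1\times10^{-3}$ |
| Landau damping at 20 nK | $<0.03$ |
| $\gamma f_0$ for $\vartheta=0.2$ | $0.4$ |

For comparison, three-body recombination removes atoms at about $0.06\ \mathrm{s^{-1}}$ at this density [18]. A jump by $\vartheta=0.2$ gives a velocity amplitude of 0.8 mm/s, which can be read from the spin populations as in Ref. [3]. By Eq. (9) this amplitude halves after about 7 s, or $5\times10^5$ periods.

These figures describe collisional damping only. They omit photon scattering, laser noise and thermal processes of higher order in $na^3$. They also require a bias field large enough to isolate two hyperfine levels at this $\Omega$.

*Summary.*—Although upper-band atoms generically decay through two-body collisions, small-amplitude ZB at zero detuning is protected from them by parity and Bose statistics. In a uniform dilute gas with spin-independent interactions, its zero-temperature damping is reduced from order $na^2$ to order $n^2a^4(E_r/\Omega)^3$. Reaching this regime takes a stronger Raman coupling and a smaller phase jump than in the original experiment. The dependence on detuning in Eq. (5) and on amplitude in Eq. (9) would provide direct tests.

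## Appendix A: Collision vertices and two-body rates

For $g_s=0$, the symmetrized vertex for $1,2\to3,4$ is

$$\mathcal V=g\big(\langle3|1\rangle\langle4|2\rangle+\langle4|1\rangle\langle3|2\rangle\big).$$

Spinors in the same band have overlap $\cos(\phi-\phi')$, and $\langle-,\mathbf k'|+,\mathbf k\rangle=\sin(\phi-\phi')$. With $\phi_{ij}=\phi_i-\phi_j$ and $\Sigma=\phi_1+\phi_2-\phi_3-\phi_4$,

$$\mathcal V_{+-\to--}=g\,[\sin\Sigma+\sin\phi_{12}\cos\phi_{34}],\tag{A1}$$

$$\mathcal V_{++\to--}=g\,[\cos\phi_{12}\cos\phi_{34}-\cos\Sigma].\tag{A2}$$

The function $\phi$ is odd, with $0<\phi'\le\ell$. Hence $|\mathcal V_{+-\to--}|\le2g\ell\max(|k_{1x}|,|k_{2x}|)$, which is the bound used for the trap estimate.

For incoming atoms at rest and outgoing momenta $\mathbf k,-\mathbf k$, in that order, the vertices are

$$\begin{aligned}&\mathcal V_{+-\to--}=0,&&\mathcal V_{+-\to-+}=g,\\&\mathcal V_{--\to--}=2g\cos^2\phi,&&\mathcal V_{--\to-+}=-g\sin2\phi,\\&\mathcal V_{++\to--}=-2g\sin^2\phi,&&\mathcal V_{++\to+-}=g\sin2\phi.\end{aligned}\tag{A3}$$

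In the golden rule, integrating the energy delta function over $\mathbf k_\perp$ turns $\int d^3k/(2\pi)^3$ into $(m/8\pi^2)\int dk_x$ over the energetically allowed range. One upper-band atom in the condensate therefore decays at the rate

$$\Gamma_2=\frac{mn}{8\pi}\int|\mathcal V_{+-\to--}|^2\,dk_x .\tag{A4}$$

Setting $\mathcal V=2g$ and $|k_x|<\sqrt{m\Omega}$ gives $\Gamma_0$.

With detuning, $\phi=\frac12\arctan[(2v_rk_x+\delta)/\Omega]$. For a condensate at quasimomentum $q$, Eq. (A1) becomes

$$\mathcal V=g\sin[2\phi(q)-\phi(q+k_x)-\phi(q-k_x)].$$

The allowed range contains a neighborhood of $k_x=0$. So $\Gamma_2>0$ unless $\phi''(q)=0$, that is, unless $2v_rq+\delta=0$. In that case $\langle\sigma_z\rangle=0$, and the ground-state condition $q=-mv_r\langle\sigma_z\rangle$ forces $q=\delta=0$.

For small $\eta$ and $\delta/\Omega$, we have $\mathcal V\simeq4g(\delta/\Omega)\ell^2k_x^2$, which gives Eq. (5). An asymmetry $\Delta g=4\pi\Delta a/m$ adds $\Delta g(\sigma_z^1+\sigma_z^2)/4$ to the coupling constant. Then $\mathcal V\simeq\Delta g/2$, which gives the rate quoted after Eq. (5).

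Two upper-band atoms produce a pair with matrix element $nf\mathcal V/2$, and each event removes both atoms from the coherent state. Thus

$$\gamma=\frac{mn}{8\pi}\Big[\int|\mathcal V_{++\to+-}|^2dk_x+\frac12\int|\mathcal V_{++\to--}|^2dk_x\Big].$$

In the variable $y=2\ell k_x$, the integrands are $g^2y^2/(1+y^2)$ and $g^2[1-(1+y^2)^{-1/2}]^2$. The allowed ranges are $|y|<y_0$ and $|y|<y_1$. Integration gives Eq. (9).

The matrix element is at most $\mu f\ell k$, while the products scatter from the condensate at a rate of order $\mu ak$. Their occupation therefore stays small when $f\ll a/\ell$.

## Appendix B: Three-body amplitude

There are nine connected diagrams of order $g^2$. In each, two incoming atoms produce the final atom $i$ and a virtual atom with momentum $-\mathbf k_i$. The virtual atom then collides with the third incoming atom and produces $j$ and $l$. The vertices follow from Eqs. (A1)–(A3), and the denominators from $\varepsilon_++\varepsilon_-=2e_k+\Omega$.

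| First pair | Number | Virtual band | First vertex | Denominator | Second vertex |
|---|---|---|---|---|---|
| $+-$ | 2 | $-$ | $0$ | | |
| $+-$ | 2 | $+$ | $g$ | $-2e_i$ | $-g(\sin\Phi+s_iC_i)$ |
| $--$ | 1 | $-$ | $2gc_i^2$ | $-2\varepsilon_i$ | $g(s_iC_i-\sin\Phi)$ |
| $--$ | 1 | $+$ | $-2gs_ic_i$ | $-(2e_i+\Omega)$ | $g(c_iC_i-\cos\Phi)$ |

The first row vanishes for every $\mathbf k_i$, so its denominator $\Omega-2\varepsilon_i$ produces no pole. The other rows sum to

$$\frac M{g^2}=\sum_i\left[\frac{\sin\Phi+s_iC_i}{e_i}+\frac{c_i^2(\sin\Phi-s_iC_i)}{\varepsilon_i}+\frac{2s_ic_i(c_iC_i-\cos\Phi)}{2e_i+\Omega}\right].$$

Substituting $\varepsilon_i=e_i-\Omega w_is_i^2$ gives Eq. (7).

In a volume $L^3$, the two condensate atoms can be chosen in $N^2/2$ ways, and the transition matrix element is $nM/2L^3$. A factor $1/3!$ for the identical products then gives Eq. (6). Final states containing an upper-band atom are closed because $\varepsilon_+\ge\Omega$.

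## Appendix C: Bounds on the three-body rate

Write $p_i=k_{ix}$, so that $\sum_ip_i=0$. We bound the three terms of Eq. (7) in turn.

1. We have $\Omega w_is_i^2=\Omega(w_i-1)/2\le\Omega\ell^2p_i^2\le\eta e_i$, so $\varepsilon_i\ge(1-\eta)e_i$. Also $2\Phi$ is the argument of $\prod_j(1+2\mathrm i\ell p_j)=1+2\ell^2\sum_jp_j^2-8\mathrm i\ell^3p_1p_2p_3$, so $|\Phi|\le4\ell^3|p_1p_2p_3|$. The first term is at most $8\ell^3|p_1p_2p_3|/[(1-\eta)e_i]$.

2. On the energy shell $\varepsilon_i\le\Omega$, so $e_i\le\Omega(w_i+1)/2\le\Omega w_i$. With $|s_i|\le\ell|p_i|$, the second term is at most $\Omega\ell^3|p_i|^3/[(1-\eta)e_i^2]$.

3. Since $\Phi=\phi(p_i)-[\phi(p_i+p_j)-\phi(p_j)]$ and $0<\phi'\le\ell$, we have $|\Phi|\le\ell|p_i|$. Both $1-\cos\Phi$ and $1-c_iC_i$ therefore lie between $0$ and $\ell^2[p_i^2+(p_j-p_l)^2]/2$. The third term is at most $\ell^3|p_i|[p_i^2+(p_j-p_l)^2]/\Omega$.

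Set $\rho^2=\sum_ik_i^2$, $x_i=p_i/\rho$, $t_i=k_i^2/\rho^2$ and $X=x_1x_2x_3$. On the shell, $\Omega\le\rho^2/2m\le\Omega/(1-\eta)$. The three bounds combine to

$$|M|\le\frac{2mg^2\ell^3\rho}{1-\eta}\sum_iG_i,\qquad G_i=\frac{8|X|}{t_i}+\frac{|x_i|^3}{t_i^2}+|x_i|\big[x_i^2+(x_j-x_l)^2\big].$$

Introduce Jacobi coordinates $\mathbf k_1=\sqrt{2/3}\,\rho\,\mathbf u$ and $\mathbf k_{2,3}=\rho(-\mathbf u/\sqrt6\pm\mathbf u'/\sqrt2)$, with $(\mathbf u,\mathbf u')$ on the unit five-sphere. The measure becomes $3^{-3/2}\pi^3\rho^5d\rho$ times the spherical average $\langle\cdot\rangle$. Along each ray, $\partial_\rho\sum_i\varepsilon_i\ge(1-\eta)\rho/m$. Using $\ell^2\rho^2\le\eta/(1-\eta)$ and $g=4\pi a/m$ in Eq. (6), we obtain

$$\Gamma_3\le\frac{4\pi^2}{9\sqrt3}\,\frac{\eta^3}{(1-\eta)^6}\,\frac{n^2a^4}m\,\Big\langle\Big(\sum_iG_i\Big)^2\Big\rangle .\tag{C1}$$

On the sphere, $z=u^2$ has density $(8/\pi)\sqrt{z(1-z)}$. The direction cosines $\xi$ and $\xi'$ of $\mathbf u$ and $\mathbf u'$ along $x$ are independent and uniform on $[-1,1]$. In these variables,

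$$t_1=\frac{2z}3,\quad x_1^2=t_1\xi^2,\quad x_2x_3=\frac{z\xi^2-3(1-z)\xi'^2}6,\quad(x_2-x_3)^2=2(1-z)\xi'^2 .$$

The moments needed are $\langle z^{-1}\rangle=4$, $\langle z\rangle=\frac12$, $\langle z^2\rangle=\frac5{16}$ and $\langle z^3\rangle=\frac7{32}$. The three terms of $G_1$ then have root-mean-square values $8\sqrt{2/35}$, $\sqrt{6/7}$ and $1/\sqrt{27}$, whose sum is below $3.031$. The triangle inequality and permutation symmetry give $\langle(\sum_iG_i)^2\rangle<82.7$. Since $4\pi^2/(9\sqrt3)=2.5325\ldots$, Eq. (8) follows.

As $\eta\to0$, we have $\Phi\simeq-4\ell^3p_1p_2p_3$. Using $(p_j-p_l)^2=p_i^2-4p_jp_l$, Eq. (7) becomes

$$M\simeq-\frac{g^2\ell^3\rho^3}\Omega\sum_iF_i,\qquad F_i=\frac{t_i+1}{t_i^2(2t_i+1)}\,x_i^3+\frac{4(3t_i+2)}{t_i(2t_i+1)}\,X .$$

The bound above justifies dominated convergence, so

$$\kappa=\frac{4\pi^2}{9\sqrt3}\Big\langle\Big(\sum_iF_i\Big)^2\Big\rangle<210 .$$

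For the lower bound we project on $X$, for which $\langle X^2\rangle=1/1080$. Averaging over $\xi$ and $\xi'$ gives

$$\langle F_1X\rangle=\frac1{210}\Big\langle40z^2-40z+\frac12+\frac{123}{2(4z+3)}\Big\rangle=\frac{123(5-\sqrt{21})-28}{840}=0.027789\ldots,$$

where we used $\langle(4z+3)^{-1}\rangle=(5-\sqrt{21})/2$. By the Cauchy–Schwarz inequality,

$$\Big\langle\Big(\sum_iF_i\Big)^2\Big\rangle\ge\frac{9\langle F_1X\rangle^2}{\langle X^2\rangle}>7.505 ,$$

and so $\kappa>19$.

## Appendix D: Landau damping

For $T\lesssim\mu\ll\Omega$, the relevant momenta satisfy $\ell k_x\ll1$ and the bands are parabolic. Put

$$\varepsilon=\frac{k_\perp^2+(1-\eta)k_x^2}{2m},\qquad \varepsilon'=\varepsilon+\frac{\eta k_x^2}m .$$

A phonon has energy $\omega=\sqrt{\varepsilon(\varepsilon+2\mu)}$, and an upper-band atom has energy $\Omega+\varepsilon'$. They couple through the density, with squared vertex $g^2n\,\varepsilon/\omega$. Hence

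$$\Gamma_L=2\pi g^2n\int\frac{d^3k}{(2\pi)^3}\,\frac\varepsilon\omega\,n_B(\omega)\,\delta(\varepsilon'-\omega),$$

where $n_B$ is the Bose function.

The constraint $k_\perp^2\ge0$ means $\varepsilon'\le\varepsilon(1+\eta)/(1-\eta)$. At $\varepsilon'=\omega$ this is equivalent to $\omega\ge E_*$. The measure is $m^{3/2}d\varepsilon\,d\varepsilon'/[4\pi^2\sqrt{\eta(\varepsilon'-\varepsilon)}]$, and $d\varepsilon=\omega\,d\omega/(\varepsilon+\mu)$. Therefore

$$\Gamma_L=\frac{8\pi a^2n}{\sqrt{m\eta}}\int_{E_*}^\infty\frac{\varepsilon\,n_B(\omega)\,d\omega}{(\varepsilon+\mu)\sqrt{\omega-\varepsilon}} .$$

We have $\omega-\varepsilon\ge\mu\varepsilon/\omega$ and $\varepsilon\le\omega\le\varepsilon+\mu$. The integrand is thus at most $n_B/\sqrt\mu$, and Eq. (10) follows.
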